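# Learning to sample is as hard as detection: decision trees, DNFs and Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of learning to *sample* from an unknown distribution, when the output may be an arbitrary circuit. A sampler need not reveal anything about the distribution it imitates. For this reason the usual hardness reductions for prediction and density estimation do not apply to it.

**A general reduction:** We show that a learner for certain constant-size mixtures of planted and null distributions can be used either to distinguish planted from null or to forge digital signatures. The reduction preserves the number of samples per planted distribution and applies at every constant total variation error below 1.

**Decision trees and DNFs:** We prove, without any assumption, that a polynomial-time inverse approximate uniform generation algorithm for decision trees yields polynomial-size circuits that learn $(\log n)$-juntas from uniform random examples. Under the conjectured hardness of juntas, this answers a question of De, Diakonikolas and Servedio and shows that their $n^{O(\log s)}$ running time for $s$-term DNFs at constant error is optimal.

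**Gaussian mixtures:** Assuming that Learning with Errors is hard, no polynomial-time algorithm learns to sample from mixtures of Gaussians, even to total variation distance $0.99$. Under subexponential hardness, polylogarithmically many components suffice. This answers a question of Chewi, Kalavasis, Mehrotra and Montasser.

## 1 Introduction

Kearns et al. [KMR+94] distinguished two ways of learning a distribution. One may output an *evaluator*, which estimates the probability of a given point, or a *generator*, which produces new points. The second task is the one that generative models perform.

De, Diakonikolas and Servedio [DDS12] studied this task for the uniform distribution over the satisfying assignments of an unknown Boolean function, under the name *inverse approximate uniform generation*. They gave a polynomial-time algorithm for halfspaces and an $n^{O(\log(s/\epsilon))}$-time algorithm for $s$-term DNFs, and asked whether polynomial time is possible for decision trees. A reduction of [FOS08] shows that an evaluator would give a PAC learner for decision trees, but, as they pointed out, it says nothing about samplers.

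The same gap appears for mixtures of Gaussians. Under lattice assumptions it is hard to estimate their density [BRST21, GVV22] or their score [Son24, CKMM25]. The hardness of learning a sampler is Open Problem 5 of [CKMM25]. Statistical query lower bounds [DKS17] cover every form of output, but only a restricted family of algorithms.

**Discussion.** Generation really can be easier than detection. Under the Decisional Diffie–Hellman assumption, pairs $(g^r,g^{\theta r})$ with a hidden $\theta$ cannot be distinguished from random pairs. Yet one such pair gives a sampler for all the others, by raising it to a random power. It was conceivable that decision trees or Gaussian mixtures could be imitated in a similarly blind way. We show that this cannot happen in a class that has room for a constant number of independent hidden structures at once.

### 1.1 Relation to earlier hardness results for generation.

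Earlier cryptographic lower bounds typically build an unforgeable object into the target distribution. This is a pseudorandom function in [KMR+94], and the verifier of a signature scheme or message authentication code in [DDS12]. Xiao [Xia10] derived hardness of generation for general circuits from hardness of PAC learning. Circuits have also been embedded in censored Markov random fields [MMS21].

The closest recent results are those of Risteski and Vuong [RV26] and of Kalavasis, Li and Zampetakis [KLZ26]. The first embeds a signature verifier in an Ising model, and so answers the question of [CKMM25] with Ising models in place of Gaussian mixtures. The second uses signatures to construct a hard concept class that has efficient fitting, sampling and counting algorithms.

The classes we consider appear too weak for such embeddings. For example, a uniformly random string satisfies a satisfiable $(\log n)$-junta with probability at least $1/n$. In our reduction no distribution in the class verifies a signature.

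### 1.2 Our results.

All algorithms may be nonuniform. The error and the failure probability of a learner may be any constants less than 1.

**Theorem 1 (Informal statement).** *Suppose that one-way functions exist, and that some planted distributions can be told apart using a secret key but are indistinguishable from a null distribution without it. Then it is hard to learn to sample from mixtures of $O(1)$ product distributions in which all but $O(1)$ factors are null.*

The precise statement is Theorem 9. In both applications the one-way function comes from the detection problem itself, so it is not an extra assumption.

**Theorem 2 (Informal statement).** *Let $k\le\log n$. A time-$T$ inverse approximate uniform generation algorithm for $O(k)$-juntas on $\mathrm{poly}(n)$ variables yields circuits of size $\mathrm{poly}(T)$ that learn all $k$-juntas on $n$ variables from uniform random examples.*

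The fastest known junta learners take time $n^{\Omega(k)}$ [MOS04, Val12], and hardness of this problem has served as a cryptographic assumption since [BFKL93]. If size $n^{\Omega(k)}$ is necessary, then inverse approximate uniform generation at constant error has complexity $n^{\Theta(\log s)}$ for both decision trees and DNFs of size $s\le n$.

**Theorem 3 (Informal statement).** *If LWE is hard for polynomial-size circuits, then for every $\gamma>0$ no polynomial-time algorithm learns to sample from mixtures of $d^\gamma$ Gaussians in $\mathbb R^d$. If LWE is subexponentially hard, then mixtures of $k\le d$ Gaussians require time $\exp(k^{\Omega(1)})$. Both statements hold even when the components share one covariance matrix and their means span a subspace of constant dimension.*

**Structure of this paper.** Section 2 collects the tools we cite, and Section 3 proves the general reduction. Sections 4 and 5 apply it to Boolean functions and to Gaussian mixtures. Section 6 lists open problems.

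## 2 Preliminaries and Useful Tools

### 2.1 Notation and definitions.

Circuits may be randomized. A *sampler* is a circuit whose only inputs are random bits. Explicit distributions, such as a uniform permutation, can be sampled from fair coins with exponentially small error, and we suppress this error. We fix a constant $\delta\in(0,1/2]$, on which hidden constants may depend.

**Definition 4.** A *$(T,\delta)$-learner* for a class $\mathcal D$ of distributions is a circuit of size at most $T$ with the following property. For every $D\in\mathcal D$, given $m\le T$ independent samples from $D$, it outputs with probability at least $\delta$ a sampler for a distribution $D'$ with $d_{\rm TV}(D,D')\le 1-\delta$.

The sampler has a description of at most $T$ bits, so a circuit of size $\mathrm{poly}(T)$ can run it. In particular, $T$ is at least the length of one sample.

### 2.2 Tools from the literature.

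Our signature schemes have deterministic verification and perfect correctness. A circuit *forges with probability $p$* if, given the public key and signatures of independent uniform messages, it outputs with probability $p$ a valid signature of some other message. We use the construction of signatures from one-way functions in its usual quantitative form, with the input of the function padded to a polynomially larger length.

**Fact 5 ([NY89, Rom90]).** *Let $F$ be a deterministic circuit of size at most $\ell$. There is a signature scheme $\Sigma_F$ for $\ell$-bit messages, whose algorithms have size $\mathrm{poly}(\ell)$, with the following property. For $\ell\le S\le 2^\ell$, a circuit of size $S$ that forges with probability at least $1/S$ yields a circuit of size $\mathrm{poly}(S)$ that finds a preimage of $F(x)$, for uniform $x$, with probability at least $1/\mathrm{poly}(S)$.*

We also use PCPs of proximity.

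**Fact 6 ([BGH+06, DR06]).** *For every $\rho>0$ there are $\alpha>0$ and a polynomial-time algorithm that maps a circuit $C(z)$ to a 3-CNF $\Psi(z,\pi)$ such that:*

1. *If $C(z)=1$, then a string $\pi$ satisfying $\Psi(z,\pi)$ can be computed from $(C,z)$ in polynomial time.*
2. *If $(z,\pi)$ violates less than an $\alpha$ fraction of the clauses, then $z$ is within relative Hamming distance $\rho$ of an input accepted by $C$.*

Finally, fix a binary error-correcting code $E$ that can be encoded, and decoded from a constant fraction $\rho_0\le1/4$ of errors, in polynomial time [Spi96].

## 3 A general technique for proving hardness of generation

We first define the detection problem, and then the class of distributions built from it.

**Definition 7.** An *encoding* consists of the following objects, all on finite sets.

- **Hidden symbols.** There is a null distribution $Q$ on a set $X$. For each key $\theta$ there are planted distributions $P_{\theta,0},P_{\theta,1},P_{\theta,2}$ on $X$ and a decoder $\mathrm{dec}_\theta:X\to\{0,1,2\}$.
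- **Visible bits.** There are distributions $R_0,R_1$ on a set $Y$ and a decoder $\mathrm{dec}:Y\to\{0,1\}$.

The encoding has *error $\eta$* if the decoders recover $c$ from a draw of $P_{\theta,c}$, and $b$ from a draw of $R_b$, with probability at least $1-\eta$. It has *size $T$* if each distribution has a sampler, and each decoder a circuit, of size at most $T$.

Let $\mu$ be a distribution on keys. An *$m$-sample detector for $\mu$* receives three lists of $m$ independent samples. In the planted case, the lists come from $P_{\theta,0},P_{\theta,1},P_{\theta,2}$ for a single $\theta\sim\mu$. In the null case, they all come from $Q$. Its *advantage* is its acceptance probability in the planted case minus that in the null case.

**Definition 8.** A *$t$-local test* on $\{0,1\}^\ell\times\{0,1,2\}^L$ consists of sets $I\subseteq[\ell]$ and $J\subseteq[L]$ with $|I|\le t$ and $|J|\le3t$, and a set $A_b\subseteq\{0,1,2\}^J$ of size $6^t$ for each $b\in\{0,1\}^I$. It accepts $(u,c)$ if $c_J\in A_{u_I}$.

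Such a test, together with keys $(\theta_v)_{v\in J}$, defines a *$t$-local mixture* on $Y^\ell\times X^L$. To sample from it, choose $u$ uniformly and then $c_J$ uniformly in $A_{u_I}$. Then draw independently
$$y_i\sim R_{u_i}\ \ (i\in[\ell]),\qquad x_v\sim P_{\theta_v,c_v}\ \ (v\in J),\qquad x_v\sim Q\ \ (v\notin J).$$

This is a mixture of at most $12^t$ product distributions. Outside a common set of at most $4t$ positions, every factor is $Q$ or $(R_0+R_1)/2$.

**Theorem 9 (General reduction).** *There is a constant $t=t(\delta)$ with the following property. Let $\Sigma$ be a signature scheme for $\ell$-bit messages whose algorithms have size at most $r$, and let $L=\mathrm{poly}(r)$ be as in Lemma 10 below. Fix an encoding of size $T$ and error at most $\delta/(16t)$, where $r\le T\le(\delta/4)e^{\ell/16}$.*

*If the $t$-local mixtures on $Y^\ell\times X^L$ have a $(T,\delta)$-learner that uses $m$ samples, then at least one of the following holds:*

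*(a) A circuit of size $\mathrm{poly}(T)$ forges in $\Sigma$ with probability at least $\delta^2/8$.*

*(b) Every distribution $\mu$ on keys has an $m$-sample detector of size $\mathrm{poly}(T)$ with advantage at least $\delta^2/(4L)$.*

### 3.1 Intuition and discussion.

We run the learner on data from far outside the class. Each training sample contains a random message in the clear, followed by a locally checkable proof that the message has been signed. Each position of the proof is hidden under its own key.

Fix one local test of the proof. To an observer who holds only the keys needed for this test, every other position looks null. If the proof is zero knowledge, the data therefore look like a local mixture. The learner must then produce a new message, together with hidden symbols that pass the test.

However, the learner's input does not depend on which test we fixed. Its output must therefore pass a random test. A forger who holds all the keys can decode this output and extract a signature on a new message.

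Signatures were used against generation in [DDS12], and Ullman and Vadhan [UV11] combined them with PCPs in their work on private synthetic data. Randomly permuted 3-colorings come from [GMW91], and their combination with PCPs is in the spirit of [DFK+92]. The additional idea here is to hide the positions under independent keys, so that the class only ever has to express a single test.

### 3.2 A locally checkable proof of a signed message.

**Lemma 10.** *There is a constant $t=t(\delta)$, and for every $r$ a number $L=\mathrm{poly}(r)$, with the following property. For every circuit $V(u,\sigma)$ of size at most $r$, where $u\in\{0,1\}^\ell$, there are a sampler of $t$-local tests, a prover and an extractor. All three run in polynomial time given $V$, and:*

1. *Given $(u,\sigma)$ with $V(u,\sigma)=1$, the prover outputs a random $c\in\{0,1,2\}^L$. For every test $(I,J,A)$ that the sampler can produce, $c_J$ is uniform on $A_{u_I}$.*
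2. *Given a pair $(u,c)$ that a random test accepts with probability more than $\delta^2/8$, the extractor outputs $(u^*,\sigma^*)$ such that $V(u^*,\sigma^*)=1$ and $u^*$ is within Hamming distance $\ell/4$ of $u$.*

*Proof.* **The formula.** Let $M$ be the length of $E(u,\sigma)$. Let $C$ be a polynomial-size circuit on $2\ell M$ bits that accepts exactly the strings consisting of $M$ copies of some $u^*$ followed by $\ell$ copies of $E(u^*,\sigma^*)$, where $V(u^*,\sigma^*)=1$. Apply Fact 6 with $\rho=\rho_0/2$. In the resulting formula, substitute $M$ copies of a variable string $u$ and $\ell$ copies of a variable string $w$. This gives a 3-CNF $\Psi(u,w,\pi)$.

Suppose $(u,w,\pi)$ violates less than an $\alpha$ fraction of the clauses. Then for some valid pair $(u^*,\sigma^*)$, the relative distances from $u$ to $u^*$ and from $w$ to $E(u^*,\sigma^*)$ sum to at most $\rho_0$. So decoding $w$ gives $(u^*,\sigma^*)$, and $u^*$ is within distance $\ell/4$ of $u$.

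**The graph.** Apply the textbook reduction from 3-SAT to 3-coloring to $\Psi$. The graph has a palette triangle $\mathsf T,\mathsf F,\mathsf B$. For each variable $z$, it has vertices $z$ and $\neg z$ that form a triangle with $\mathsf B$. For each clause, it has a constant-size gadget attached to the palette and to the clause's literals. A proper coloring of these triangles extends to the gadget exactly when some literal of the clause has the color of $\mathsf T$.

We associate two kinds of *checks* with a clause.

- There is one check for each edge of the palette, of the triangles of the clause's variables, and of its gadget, including the attaching edges. It accepts if the two endpoints have different colors.
- There is one check for each message variable $u_i$ in the clause. It accepts if $\mathsf T$ and $\mathsf F$ have different colors, and the vertex of that variable has the color of $\mathsf T$ when $u_i=1$ and the color of $\mathsf F$ when $u_i=0$.

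A clause has at most $K=O(1)$ checks. For every check and every $u$, the accepted color patterns form a single orbit of size 6 under permutations of the colors. A random check is obtained by choosing a uniform clause and then a uniform check of that clause.

Given $u$ and any coloring, set each variable of $w$ and $\pi$ to true if its vertex has the color of $\mathsf T$. Every clause whose checks all accept is satisfied by $(u,w,\pi)$. So if a random check rejects with probability less than $\alpha/K$, then decoding $w$ gives a pair as in item 2.

**Repetition.** Choose $t$ with $(1-\alpha/K)^t\le\delta^2/8$. The $L$ positions are the vertices of $t$ disjoint copies of the graph, padded with unused positions so that $L$ depends only on $r$. A random test is the conjunction of $t$ independent random checks, one in each copy. This is a $t$-local test.

The prover computes a satisfying assignment of $\Psi$ that extends $u$, and from it a proper coloring. It applies an independent uniform permutation of the colors in each copy. The orbit property gives item 1.

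If a random test accepts with probability more than $\delta^2/8$, then in some copy a random check rejects with probability less than $\alpha/K$. The extractor tries every copy and outputs a pair with the required properties. This gives item 2. ∎

### 3.3 The hybrid argument: Proof of Theorem 9.

Fix a distribution $\mu$ on keys. For $0\le j\le L$, consider the following experiment.

> **Experiment $H_j$**
>
> 1. Generate a key pair $(pk,sk)$ for $\Sigma$. Apply Lemma 10 to the verification circuit for $pk$, and draw a test $(I,J,A)$. Draw independent keys $\theta_1,\dots,\theta_L\sim\mu$.
> 2. Produce $m$ training samples independently, as follows. Sign a uniform message $u$, and run the prover to obtain $c$. Draw $y_i\sim R_{u_i}$ for each $i$. Draw $x_v\sim Q$ if $v\le j$ and $v\notin J$, and draw $x_v\sim P_{\theta_v,c_v}$ otherwise. The sample is $(y,x)$.
> 3. Run the learner on these samples, and run its sampler once to obtain $(y',x')$. Fail if either output is malformed.
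> 4. Set $\hat u_i=\mathrm{dec}(y'_i)$ for all $i$, and $\hat c_v=\mathrm{dec}_{\theta_v}(x'_v)$ for $v\in J$. Call $\hat u$ *fresh* if its distance from each of the $m$ signed messages exceeds $\ell/4$. Succeed if $\hat u$ is fresh and $\hat c_J\in A_{\hat u_I}$.

Let $h_j$ be the probability that $H_j$ succeeds.

**Claim 11.** $h_L\ge\delta^2/2$.

*Proof.* Condition on Step 1. By item 1 of Lemma 10, the training samples in $H_L$ are independent draws from a $t$-local mixture $D$. So with probability at least $\delta$, the learner's sampler has a distribution $D'$ with $d_{\rm TV}(D,D')\le1-\delta$. Condition also on such a sampler and on the signed messages. This determines the set $G$ of points $(y',x')$ on which Step 4 succeeds.

Consider a new draw from $D$. It passes the test unless one of at most $4t$ decodings is wrong, which has probability at most $\delta/4$. Its decoded message has independent bits, each taking either value with probability at least $7/16$. By Hoeffding's inequality, this message lies within distance $\ell/4$ of a given string with probability at most
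$$\exp(-2(3/16)^2\ell)\le e^{-\ell/16}.$$
So it fails to be fresh with probability at most $Te^{-\ell/16}\le\delta/4$.

Hence $D(G)\ge1-\delta/2$, and therefore $D'(G)\ge\delta/2$. ∎

**Claim 12.** *If $h_0\ge\delta^2/4$, then (a) holds.*

*Proof.* The forger receives $pk$ and $m$ signed messages. It draws the keys $\theta_v$ and carries out Steps 2 and 3 of $H_0$. These steps do not use the test, and they need nothing from $sk$ beyond the given signatures. The forger then decodes all positions of $(y',x')$ to obtain $(\hat u,\hat c)$, and runs the extractor.

In $H_0$, the test is independent of the messages and of $(\hat u,\hat c)$, given $pk$. Let $\mathcal E$ be the event that $\hat u$ is fresh and a random test accepts $(\hat u,\hat c)$ with probability more than $\delta^2/8$. Then
$$h_0\le\Pr[\mathcal E]+\delta^2/8,$$
so $\Pr[\mathcal E]\ge\delta^2/8$.

On $\mathcal E$, the extractor returns a valid signature of a message within distance $\ell/4$ of $\hat u$. Since $\hat u$ is fresh, this is a forgery. By averaging, we can fix the keys $\theta_v$ and hardwire their samplers and decoders. The resulting circuit has size $\mathrm{poly}(T)$. ∎

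**Claim 13.** *If $h_0<\delta^2/4$, then $\mu$ has a detector as in (b).*

*Proof.* By Claim 11, there is a $j$ with $h_j-h_{j-1}\ge\delta^2/(4L)$. The detector runs $H_j$ with one change. If $j\notin J$, it fills position $j$ of each training sample with the next unused entry of its input list number $c_j$. It accepts when the experiment fails.

When $j\notin J$, Step 4 does not use the key of position $j$. When $j\in J$, the experiments $H_{j-1}$ and $H_j$ coincide. So the detector simulates $H_{j-1}$ exactly in the planted case and $H_j$ exactly in the null case. Its advantage is $h_j-h_{j-1}$. The keys that it draws itself can again be fixed by averaging. ∎

If $h_0\ge\delta^2/4$ for some $\mu$, then (a) holds. Otherwise (b) holds. This proves Theorem 9. ∎

## 4 Decision trees and DNFs

A *$k$-junta* is a function $f:\{-1,1\}^n\to\{-1,1\}$ that depends on at most $k$ variables. A learner for a class of Boolean functions means a learner, as in Definition 4, for the uniform distributions on the nonempty sets $f^{-1}(1)$. An inverse approximate uniform generation algorithm, run with constant accuracy and confidence parameters, gives such a learner.

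**Theorem 14.** *There is a constant $C$ with the following property. Let $1\le k\le\log n$ and $N\ge n^C$, and suppose that $Ck$-juntas on $N$ variables have a $(T,\delta)$-learner. Then there is a circuit of size $T^C$ which, given uniform labeled examples of any $k$-junta $f$ on $n$ variables, outputs $f$ with probability at least $9/10$.*

**Corollary 15.**

1. *If decision trees with $s$ leaves on $N$ variables have a $\mathrm{poly}(N,s)$-time inverse approximate uniform generation algorithm at constant error, then $(\log n)$-juntas are learnable from uniform examples by polynomial-size circuits.*
2. *Suppose that learning $k$-juntas requires circuits of size $n^{\Omega(k)}$ for $k\le\log n$. Then, for $s\le N$, inverse approximate uniform generation requires time $N^{\Omega(\log s)}$, both for decision trees with $s$ leaves and for $s$-term DNFs.*

*Proof.* A $Ck$-junta is a decision tree with at most $2^{Ck}$ leaves, and a DNF with at most that many terms. For item 1, take $k=\lfloor\log n\rfloor$. For item 2, take $n=\lfloor N^{1/C}\rfloor$ and $k=\lfloor\min\{(\log s)/C,\log n\}\rfloor$. The case of bounded $s$ is trivial. ∎

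We turn to the proof of Theorem 14. We may assume that $n$ is large. We may also assume that $T\le n^{\log n}$, since otherwise exhaustive search already has size $\mathrm{poly}(T)$. Recall that $T\ge N$. We show that each of the two outcomes of Theorem 9 lets us find a relevant variable of any nonconstant junta.

### 4.1 An encoding from juntas.

The keys are the nonconstant $k$-juntas $f$ on $n$ variables. Let $X=(\{-1,1\}^n)^3$, and let $Q$ be uniform. A draw from $P_{f,c}$ consists of three independent strings. String number $c$ is uniform in $f^{-1}(1)$, and the other two are uniform in $f^{-1}(-1)$. Visible bits are written directly, so $R_b$ is a point mass. This encoding has error 0 and size $\mathrm{poly}(n)$.

**Claim 16.** *Every $t$-local mixture is the uniform distribution over the satisfying assignments of a $10tk$-junta on $\ell+3nL$ variables.*

*Proof.* For each $f$, the three distributions $P_{f,c}$ are uniform on disjoint sets of equal size. The sets $A_b$ also have equal sizes. So all points in the support of the mixture have the same probability. Membership in the support depends on at most $t$ visible bits, and on at most $k$ bits from each of at most $9t$ strings. ∎

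### 4.2 Finding a relevant variable from detectors.

**Claim 17.** *Suppose that every distribution on keys has a detector of size $\mathrm{poly}(T)$ with advantage at least $a=1/\mathrm{poly}(n)$. Then one circuit of size $\mathrm{poly}(T)$ finds a relevant variable of every nonconstant $k$-junta from uniform examples, with probability at least $1-2^{-n}$.*

*Proof.* By averaging, we may take the detectors to be deterministic. The minimax theorem gives a distribution over detectors with advantage at least $a$ for every single key. There are at most $n^k2^{2^k}\le2^{2n}$ keys. So by Hoeffding's inequality and a union bound, a uniform choice from some list of $O(n/a^2)$ detectors has advantage at least $a/2$ for every key. This is a single randomized circuit $\Delta$ of size $\mathrm{poly}(T)$.

Let $f$ be the unknown junta. Each label has probability at least $2^{-k}\ge1/n$, so labeled examples let us sample from each $P_{f,c}$. Let $p_i$ be the probability that $\Delta$ accepts such samples after the first $i$ coordinates of every $n$-bit string are replaced by fresh uniform bits.

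Then $p_0-p_n\ge a/2$, so $p_{i-1}-p_i\ge a/(2n)$ for some $i$. On the other hand, $p_{i-1}=p_i$ whenever variable $i$ is irrelevant. We estimate every $p_i$ to within $a/(16n)$ and output the index with the largest estimated difference. ∎

### 4.3 Finding a relevant variable from a forger.

We need one function whose inversion lets us learn every junta. We build it from sparse noisy parities, using the random projection of Feldman, Gopalan, Khot and Ponnuswami [FGKP09].

Write $\chi_S(x)=\prod_{i\in S}x_i$. For nonempty $S$, let $D_{S,\beta}$ have density $1+\beta\chi_S$ with respect to the uniform distribution on $\{-1,1\}^n$. Let
$$B=\{a/b:\ a,b\in\mathbb Z,\ 1\le|a|\le b\le2^k\}.$$

The function $F$ treats its input as random bits. Independently for each pair $(j,\beta)\in[k]\times B$, it chooses a uniform set $S$ of size $j$ and draws $n^3$ samples from $D_{S,\beta}$. For this pair it outputs the samples if the empirical mean of $\chi_S$ is within $|\beta|/2$ of $\beta$, and it outputs $\bot$ otherwise. The function $F$ has a circuit of some size $\ell$ with $n\le\ell\le\mathrm{poly}(n)$.

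**Claim 18.** *If a circuit of size $\mathrm{poly}(T)$ inverts $F$ with probability $1/\mathrm{poly}(T)$, then the conclusion of Claim 17 holds.*

*Proof.* We first show how to recover $S$ from $n^3$ samples of $D_{S,\beta}$, when $j=|S|$ and $\beta\in B$ are known. Permute the coordinates at random, so that $S$ becomes uniform. Generate the other parts of an output of $F$ independently, and run the inverter.

Since $|\beta|\ge1/n$, Hoeffding's inequality shows that, except with probability $2n^ke^{-n/8}$, the set $S$ is the only set of size $j$ whose empirical mean is within $|\beta|/2$ of $\beta$. In that case every preimage reveals $S$. The exceptional probability is much smaller than $1/\mathrm{poly}(T)$, because $T\le n^{\log n}$. So we recover $S$ with probability $1/\mathrm{poly}(T)$.

Now let $f$ be a nonconstant $k$-junta. Its positive examples have density $\sum_S c_S\chi_S$, where $c_S$ is the mean of $\chi_S$ on $f^{-1}(1)$. Each $c_S$ lies in $B\cup\{0\}$, and $c_S=0$ unless all variables of $S$ are relevant. Since $f$ is nonconstant, we can fix a nonempty $S$ with $c_S\ne0$.

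Choose uniform $z_1,\dots,z_{k+1}\in\{-1,1\}^n$. Multiply each positive example coordinatewise by an independent uniform element of the group that they generate. This keeps the coefficient $c_{S'}$ if $\chi_{S'}(z_i)=1$ for all $i$, and replaces it by zero otherwise.

The set $S$ is kept with probability $2^{-k-1}$. Conditioned on this, each other nonempty set of relevant variables is kept with probability $2^{-k-1}$, and there are fewer than $2^k$ of them. So with probability at least $2^{-k-2}$, the modified examples are independent draws from exactly $D_{S,c_S}$.

Repeating this $\mathrm{poly}(T)$ times for every pair $(j,\beta)$ gives a list of nonempty sets that contains $S$ with probability at least $1-2^{-n-1}$. We estimate $c_{S'}$ to within $1/(4n)$ for every set $S'$ on the list. Any set whose estimate exceeds $1/(2n)$ in absolute value consists of relevant variables, and $S$ is such a set. ∎

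### 4.4 Proof of Theorem 14.

Apply Theorem 9 to the scheme $\Sigma_F$ and the encoding of Section 4.1. For large enough $C$, we have $10t\le C$ and $\ell+3nL\le N$. By Claim 16, the given learner then handles all $t$-local mixtures: we pad its input with uniform bits and discard those coordinates from its sampler's output. The bounds on $T$ required by Theorem 9 and Fact 5 hold because $n^C\le T\le n^{\log n}$ and $\ell\ge n$.

In case (a) we use Fact 5 and Claim 18. In case (b) we use Claim 17. Either way, a circuit of size $\mathrm{poly}(T)$ finds a relevant variable of any nonconstant $k$-junta.

We finish as in [MOS04]. Maintain a set $W$ of known relevant variables. For each of the at most $n$ assignments to $W$, keep the examples that agree with it and rerandomize their coordinates in $W$. This gives uniform examples of the restricted function, which is again a $k$-junta on $n$ variables.

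With $\mathrm{poly}(n)$ examples we can tell whether a restriction is constant. If one is not, we find one of its relevant variables and add it to $W$. After at most $k$ additions, all restrictions are constant, and their values form the truth table of $f$. ∎

**Remark 19.** The encoding of Section 4.1 works for any function whose positive and negative examples can be sampled efficiently and which can be evaluated efficiently. So the argument also applies to any class that contains a weak pseudorandom function and is closed under Boolean combinations of constantly many functions and variables on disjoint inputs. Such a class has no polynomial-time inverse approximate uniform generation algorithm. Here the one-way function comes from the weak pseudorandom function.

## 5 Mixtures of Gaussians

### 5.1 The hardness assumption and the main result.

Fix a modulus $q$ with $n^3\le q\le\mathrm{poly}(n)$. An *LWE sample* with secret $s\in\{0,1\}^n$ is a pair
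$$\big(a,\ \langle a,s\rangle/q+e \bmod 1\big),\qquad a\text{ uniform in }\mathbb Z_q^n,\quad e\sim N(0,n^{-2}).$$
We say that LWE is *$S$-hard* if no circuit of size $S$ distinguishes such samples, for a uniform secret, from uniform samples of $\mathbb Z_q^n\times(\mathbb R/\mathbb Z)$ with advantage $1/S$.

*Polynomial hardness* means that this holds for every polynomial $S$ and all large $n$. *Subexponential hardness* means that it holds for $S=2^{n^\kappa}$ with some constant $\kappa>0$. These assumptions follow from the corresponding ones for LWE with a uniform secret in $\mathbb Z_q^n$ [BLP+13, Mic18], and hence from the worst-case hardness of lattice problems [Reg09].

In dimension $d$, we represent real numbers with $b$ bits on each side of the binary point, where the learner may choose any $b\ge d$. Total variation distance is measured after rounding. We describe the distributions before rounding. Rounding does not increase any distance below, and it has a negligible effect on the decoders.

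**Theorem 20.** *There is a constant $C$ such that the following holds for all large $n$ and all $d\ge n^C$. Consider mixtures of at most $n^C$ Gaussians in $\mathbb R^d$ such that:*

- *the components share one covariance matrix, with eigenvalues in $[n^{-C},n^C]$;*
- *the means have norm at most $n^C$ and span a subspace of dimension at most $C$.*

*If this class has a $(T,\delta)$-learner with $T\le2^{\sqrt n}$, then LWE is not $T^C$-hard.*

Theorem 3 follows by taking $n=\lfloor d^{\min\{\gamma,1\}/C}\rfloor$ for its first statement and $n=\lfloor k^{1/C}\rfloor$ for its second.

Below, $\varphi_\sigma$ denotes the density of $N(0,\sigma^2I)$ in the appropriate dimension. We call two distributions *close* if their total variation distance is $e^{-\Omega(n^2)}$. Poisson summation gives
$$\sum_{j\in\mathbb Z}\varphi_\sigma(z+j)=1\pm O\big(e^{-2\pi^2\sigma^2}\big)\qquad(z\in\mathbb R,\ \sigma\ge1).\tag{1}$$

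### 5.2 An encoding from LWE.

The hidden symbols are shifted "Gaussian pancakes" [BRST21]. Encoding a message in the shift appears in [BNHR22], and the passage from LWE to pancakes follows [GVV22]. We include a direct proof for our parameters.

**Lemma 21.** *Let $Q=N(0,n^2I_{n+1})$. For each $s\in\{0,1\}^n$, there are mixtures $P_{s,0},P_{s,1},P_{s,2}$ of at most $3n^3$ Gaussians each, such that:*

1. *All their components have the same covariance, with eigenvalues in $[n^{-4},n^2]$. The means have norm at most $n^3$ and lie on one line through the origin.*
2. *Given $s$, one can recover $c$ from a draw of $P_{s,c}$ with error $e^{-\Omega(n^2)}$.*
3. *For each $c$, there is an efficient randomized map that does not depend on $s$. It takes an LWE sample with secret $s$ to a distribution close to $P_{s,c}$, and a uniform sample to a distribution close to $Q$.*

*Proof.* Put $v=(-s,1)\in\mathbb Z^{n+1}$ and $\beta^2=n^{-2}+n^{-3}\|s\|^2\le2n^{-2}$. Let $g$ be the density of $N(0,\beta^2)$ modulo 1.

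**Smoothing.** Map a sample $(a,y)$ to the point $z=(a/q+\xi,\,y)$ of the torus $(\mathbb R/\mathbb Z)^{n+1}$, where $\xi\sim N(0,n^{-3}I_n)$. For an LWE sample, the Fourier coefficient of $z$ at $(h,j)\in\mathbb Z^n\times\mathbb Z$ is
$$\mathbf 1[h+js\equiv0 \bmod q]\cdot e^{-2\pi^2W(h,j)},\qquad W(h,j)=\frac{\|h\|^2+nj^2}{n^3}.$$
The terms with $h=-js$ are exactly the Fourier coefficients of $g(\langle v,z\rangle)$.

Every other nonzero term satisfies $q^2\le\|h+js\|^2\le2(\|h\|^2+nj^2)$, so $W(h,j)\ge n^3/2$. These terms sum to at most
$$e^{-\pi^2n^3/2}\sum_{h,j}e^{-\pi^2W(h,j)}\le e^{-\pi^2n^3/2}(1+n^{3/2})^{n+1}=e^{-\Omega(n^3)}.$$
So the law of $z$ is close to the density $g(\langle v,z\rangle)$. For a uniform sample, the nonzero coefficients have $j=0$ and $h\in q\mathbb Z^n$. The same estimate shows that $z$ is then close to uniform.

**Lifting.** Add $c/3$ to the last coordinate of $z$. Then choose $x\in z+\mathbb Z^{n+1}$ with probability proportional to $\varphi_n(x)$, which can be done one coordinate at a time. By (1), the normalizing constant is $1\pm e^{-\Omega(n^2)}$.

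Hence a uniform sample leads to a distribution close to $Q$. An LWE sample leads to a density within $e^{-\Omega(n^2)}$, in $L^1$, of
$$\varphi_n(x)\,g(\langle v,x\rangle-c/3)=\sum_{j\in\mathbb Z+c/3}\varphi_n(x)\,\varphi_\beta(\langle v,x\rangle-j).$$

Let $\tau^2=n^2\|v\|^2+\beta^2\le2n^3$. Completing the square shows that term $j$ is $\varphi_\tau(j)$ times the Gaussian density with mean $jn^2v/\tau^2$ and covariance $(n^{-2}I+vv^{\mathsf T}/\beta^2)^{-1}$. The terms with $|j|>n^3$ have total weight $e^{-\Omega(n^3)}$. Define $P_{s,c}$ by deleting them and normalizing. This gives items 1 and 3.

Under $P_{s,c}$, the law of $\langle v,x\rangle$ modulo 1 is close to that of $c/3+N(0,\beta^2)$. Rounding it to the nearest multiple of $1/3$ gives item 2. ∎

The visible bits need some care. If each were written as one of two separated Gaussians, the message alone would produce $2^\ell$ components. We instead split a single Gaussian into two nearly disjoint mixtures.

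**Lemma 22.** *There are mixtures $R_0,R_1$ on $\mathbb R$, each of $n^3$ Gaussians with variance $n^2$ and means in $[-n^3,n^3]$, such that $(R_0+R_1)/2$ is close to $N(0,n^4+n^2)$. The sign of a draw from $R_b$ determines $b$ with error $O(1/n)$.*

*Proof.* Let $Z$ take each value $j\in\{1/2,3/2,\dots,n^3-1/2\}$ with probability proportional to $\varphi_{n^2}(j)$. Let $R_1$ be the law of $Z+N(0,n^2)$, and let $R_0$ be its reflection.

By (1) and the Gaussian tail bound, the density of $(R_0+R_1)/2$ is within $e^{-\Omega(n^2)}$, in $L^1$, of
$$\sum_{j\in\mathbb Z+1/2}\varphi_{n^2}(j)\,\varphi_n(y-j)=\varphi_{\sqrt{n^4+n^2}}(y)\sum_{j\in\mathbb Z+1/2}\varphi_\sigma\Big(j-\frac{n^2y}{n^2+1}\Big),$$
where $\sigma^2=n^4/(n^2+1)\ge n^2/2$. By (1), the last sum is $1\pm e^{-\Omega(n^2)}$.

Each value of $Z$ has probability $O(n^{-2})$. So the sign is wrong with probability at most $O(n^{-2})\sum_{j>0}\Pr[N(0,n^2)>j]=O(1/n)$. ∎

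### 5.3 Proof of Theorem 20.

**The signature scheme.** Let $F$ use its input bits to choose a secret and produce $n$ LWE samples, with the noise clipped to $[-1/16,1/16]$ and the values rounded to $n$ bits. Let $\ell=\mathrm{poly}(n)$, with $\ell\ge n$, bound the size of $F$.

Clipping changes the distribution by $e^{-\Omega(n^2)}$. On the other hand, $n$ uniform samples lie in the range of $F$ with probability at most $2^n4^{-n}$, by a union bound over secrets. So an inverter for $F$ with success probability $p$ gives an LWE distinguisher with advantage $p-2^{-\Omega(n)}$.

**The local mixtures.** Use $\Sigma_F$ and the encoding of Lemmas 21 and 22. Let $t$ and $L$ be given by Theorem 9 with $\delta/2$ in place of $\delta$. For large $n$, the error of the encoding is at most $\delta/(32t)$.

Let $D$ be a $t$-local mixture. Its visible coordinates outside $I$ are independent of each other and of everything else, and each has law $(R_0+R_1)/2$. Replace each of them by $N(0,n^4+n^2)$. By Lemma 22, the resulting distribution $\widetilde D$ is close to $D$.

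The distribution $\widetilde D$ is a mixture of at most
$$12^t\,(n^3)^t\,(3n^3)^{3t}=\mathrm{poly}(n)$$
Gaussians in dimension $\ell+(n+1)L=\mathrm{poly}(n)$. They share one block-diagonal covariance matrix, and their means span at most $4t$ dimensions. After padding with independent standard Gaussian coordinates, $\widetilde D$ belongs to the class in the theorem, provided $C$ is large enough.

Since $T\le2^{\sqrt n}$, the learner's entire inputs under $D$ and under $\widetilde D$ are at total variation distance $o(1)$. So the given learner yields a $(\mathrm{poly}(T),\delta/2)$-learner for the $t$-local mixtures. The size conditions of Theorem 9 and Fact 5 hold because $n^C\le T\le2^{\sqrt n}$ and $\ell\ge n$.

**The two outcomes.** In case (a), Fact 5 gives an inverter for $F$ of size $\mathrm{poly}(T)$ with success probability $1/\mathrm{poly}(T)$, and hence an LWE distinguisher.

In case (b), let $\mu$ be uniform on $\{0,1\}^n$. Given $3m$ challenge samples, apply the three maps of Lemma 21 to $m$ samples each, and run the detector. The advantage is at least $\delta^2/(16L)-Te^{-\Omega(n^2)}$.

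In both cases we obtain an LWE distinguisher of size $\mathrm{poly}(T)$ with advantage $1/\mathrm{poly}(T)$. ∎

## 6 Conclusion and future work

For juntas and for Gaussian mixtures, allowing an arbitrary sampler as output does not remove the known barriers to learning. Several questions remain.

First, Theorem 14 gives a nonuniform learner, and it learns juntas. It would be interesting to make the reduction uniform, or to derive a PAC learner for all decision trees from a generator for them.

Second, our hard Gaussian mixtures use a constant number of hidden directions. We do not know whether the pancake distribution of [BRST21], which has a single hidden direction, is itself hard to learn to sample. The Diffie–Hellman example shows that a proof would have to use more than pseudorandomness.

Finally, [DDS12] also ask about intersections of two monotone halfspaces. That class lacks the closure properties that our reduction uses, and our results do not address it.
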